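\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Leb}{\mathscr{L}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}{Question}

\title{Sharp estimates for non-local approximations of the total variation with negative exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the non-local functionals of Brezis, Seeger, Van Schaftingen and Yung for exponents $\gamma<-1$, the only negative exponents for which they are controlled by the total variation.

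We solve the problem of describing their asymptotic behavior on functions of bounded variation. We bound the liminf and the limsup by linear combinations of the absolutely continuous, jump and Cantor parts of the total variation, and the two bounds agree when there is no Cantor part. The upper bound is optimal in every dimension. The lower bound is optimal in dimension one, and in it the Cantor part has the weight $(2^{1+1/\gamma}-1)/|1+\gamma|$, which is smaller than both the other weights. We also find the best constant in the corresponding weak-type inequality.

Through one-dimensional sections and a density argument, everything is reduced to a sharp two-sided inequality for positive measures on the line. One side follows from a concavity property, and the other from the first variations of a minimal counterexample.

\vspace{3ex}

\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 26B30, 26D10, 46E35.

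\vspace{2ex}

\noindent{\bf Key words:} Functions of bounded variation, Cantor part, non-local functionals, weak-type inequalities, best constants.
\end{abstract}

\section{Introduction}

This paper is about a family of functionals that measure the superlevel sets of difference quotients. Given an integer $N\geq 1$, parameters $\gamma\in\R$ and $\lambda>0$, and a measurable function $u:\R^N\to\R$, let
$$E_{\gamma,\lambda}(u):=\left\{(x,y)\in\R^N\times\R^N: x\neq y,\ |u(y)-u(x)|>\lambda|y-x|^{1+\gamma}\right\},$$
and let
\begin{equation}\label{defn:F}
F_{\gamma,\lambda}(u):=\lambda\iint_{E_{\gamma,\lambda}(u)}|y-x|^{\gamma-N}\,dx\,dy.
\end{equation}

We write $\dot{BV}(\R^N)$ for the space of functions $u\in L^1_{loc}(\R^N)$ whose distributional gradient is a finite measure, and $\|\cdot\|_\M$ for the total variation norm of a measure. The gradient splits as $Du=D^au+D^ju+D^cu$ into its absolutely continuous, jump and Cantor parts (see \cite[Section~3.9]{AFP}), and $\dot{SBV}(\R^N)$ is the subspace where $D^cu=0$. We also set
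$$C_N:=\int_{\s^{N-1}}|\sigma_1|\,d\mathcal{H}^{N-1}(\sigma),$$
so that $C_1=2$.

Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY} proved that
\begin{equation}\label{est:BSVY}
\sup_{\lambda>0}F_{\gamma,\lambda}(u)\leq c(N,\gamma)\|Du\|_\M\qquad\forall u\in\dot{BV}(\R^N)
\end{equation}
when $\gamma>0$ or $\gamma<-1$, and that no such inequality holds when $-1\leq\gamma\leq 0$. The relevant limit is $\lambda\to+\infty$ in the first range and $\lambda\to0^+$ in the second. In both ranges they showed that $F_{\gamma,\lambda}(u)$ tends to $C_N\|Du\|_\M/|\gamma|$ if $Du=D^au$, and to $C_N\|Du\|_\M/|1+\gamma|$ if $u$ is the characteristic function of a smooth bounded convex set.

For $\gamma>0$, Picenni \cite{Picenni} explained this discrepancy by giving separate weights to the three parts of $Du$. He obtained a lower bound on $\dot{BV}(\R^N)$ and the exact limit on $\dot{SBV}(\R^N)$. Lahti \cite{Lahti} then found the optimal weight of the Cantor part in the lower bound, which is the weight $1/(1+\gamma)$ of the jumps.

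For $\gamma<-1$ less is known. The recent paper \cite{Picenni2} gives
\begin{equation}\label{est:known}
\liminf_{\lambda\to0^+}F_{\gamma,\lambda}(u)\geq C_N\,2^\gamma\log2\cdot\|Du\|_\M\qquad\forall u\in L^1_{loc}(\R^N),
\end{equation}
as a consequence of an estimate for the Gamma-liminf. In \cite[Section~1.1]{Picenni2} it is pointed out that the results of \cite{Picenni,Lahti} have no known counterpart for negative exponents, not even on $\dot{SBV}(\R^N)$. This is the first of the two questions that we address. The second one, as far as we know, was also unanswered.

\begin{question}\label{q:limit}
Let $\gamma<-1$. Does $F_{\gamma,\lambda}(u)$ have a limit as $\lambda\to0^+$ for every $u\in\dot{SBV}(\R^N)$? For $u\in\dot{BV}(\R^N)$, how much does each part of $Du$ contribute?
\end{question}

\begin{question}\label{q:constant}
Let $\gamma<-1$. What is the best constant in \eqref{est:BSVY}?
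\end{question}

Our answer to Question~\ref{q:limit} involves the number
\begin{equation}\label{defn:kappa}
\kappa_\gamma:=\frac{2^{1+1/\gamma}-1}{|1+\gamma|}.
\end{equation}

\begin{thm}\label{thm:BV}
Let $\gamma<-1$ and $u\in\dot{BV}(\R^N)$. Then
\begin{align}
\liminf_{\lambda\to0^+}F_{\gamma,\lambda}(u)&\geq\frac{C_N}{|\gamma|}\|D^au\|_\M+\frac{C_N}{|1+\gamma|}\|D^ju\|_\M+C_N\kappa_\gamma\|D^cu\|_\M,\label{th:liminf}\\
\limsup_{\lambda\to0^+}F_{\gamma,\lambda}(u)&\leq\frac{C_N}{|\gamma|}\|D^au\|_\M+\frac{C_N}{|1+\gamma|}\|D^ju\|_\M+\frac{C_N}{|1+\gamma|}\|D^cu\|_\M.\label{th:limsup}
\end{align}
In particular, for every $u\in\dot{SBV}(\R^N)$,
\begin{equation}\label{th:SBV}
\lim_{\lambda\to0^+}F_{\gamma,\lambda}(u)=\frac{C_N}{|\gamma|}\|D^au\|_\M+\frac{C_N}{|1+\gamma|}\|D^ju\|_\M.
\end{equation}
\end{thm}

The second result answers Question~\ref{q:constant}.

\begin{thm}\label{thm:best}
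Let $\gamma<-1$ and $u\in\dot{BV}(\R^N)$. Then
\begin{equation}\label{th:best}
\sup_{\lambda>0}F_{\gamma,\lambda}(u)\leq\frac{C_N}{|1+\gamma|}\|Du\|_\M,
\end{equation}
with equality whenever $Du=D^ju$.
\end{thm}

Formula \eqref{th:SBV} shows that the weights of $D^au$ and $D^ju$ in Theorem~\ref{thm:BV} are optimal. The third result deals with the weights of $D^cu$.

\begin{thm}\label{thm:optimal}
Let $\gamma<-1$ and $N\geq1$. There is a non-constant function $u\in\dot{BV}(\R^N)$ with $Du=D^cu$ for which \eqref{th:limsup} is an equality. If $N=1$, one can choose $u$ so that \eqref{th:liminf} is an equality as well.
\end{thm}

\begin{rmk}
\begin{em}
Since $\eta\log2<2^\eta-1<\eta$ for $0<\eta<1$, we have
$$\frac{\log2}{|\gamma|}<\kappa_\gamma<\frac1{|\gamma|}<\frac1{|1+\gamma|}.$$
Thus in dimension one the Cantor part can weigh less than both the other parts, which by \cite{Lahti} never happens when $\gamma>0$. Moreover, \eqref{th:liminf} replaces the exponentially small constant in \eqref{est:known} with one of the correct order. As $\gamma\to-1$ the number $\kappa_\gamma$ tends to $\log2$, the constant of the Gamma-limit computed in \cite{AGMP} for $\gamma=-1$.
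\end{em}
\end{rmk}

\begin{rmk}
\begin{em}
One point is left open. Theorem~\ref{thm:optimal} shows that $\kappa_\gamma$ is the largest number for which \eqref{th:liminf} holds in all dimensions, but we do not know whether it can be improved for a fixed $N\geq2$. We also stress that our results concern a fixed function $u$. For Gamma-limits, which are a different problem, see \cite{GP,LYYYZ,Picenni2}.
\end{em}
\end{rmk}

\paragraph{\textmd{\textit{Overview of the technique}}}

We follow the scheme of \cite{Picenni}. We work on the line, separate the three parts of the derivative, estimate each of them on its own, and then integrate over lines. As in \cite{Picenni} and \cite[Section~3.4]{BSVY}, the weak-type inequality allows us to consider only a class of functions that is dense in the strong topology. The idea of handling the Cantor part through an inequality for monotone functions, valid for every $\lambda$, is due to Lahti \cite{Lahti}, who proved a lower bound of this kind for $\gamma>0$ by induction on the number of steps of a step function.

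The new ingredient is the two-sided inequality of Proposition~\ref{prop:main}. For its upper bound we show that a truncated difference of a monotone function has an integral that is concave in the step. (Truncated differences are also studied in \cite{DYYZ}, but we use no result from there.) For the lower bound we take a counterexample with as few atoms as possible. Its stationarity with respect to the masses produces a partition of the atoms into blocks, and its stationarity with respect to the positions produces a quantity that is additive on the blocks. We conclude by summing a concavity inequality over pairs of consecutive blocks. This last step, and the role of uniform staircases, have analogues in \cite{AGMP}.

\paragraph{\textmd{\textit{The case $p>1$}}}

In \cite{BSVY} the functionals depend also on an exponent $p\geq1$. For $p>1$, the factor $\lambda$ in \eqref{defn:F} becomes $\lambda^p$ and the threshold becomes $\lambda|y-x|^{1+\gamma/p}$. On the line, H\"older's inequality shows that a pair $x<y$ above this threshold satisfies $\int_x^y|u'|^p>\lambda^p(y-x)^{1+\gamma}$. Hence, for $\gamma<-1$, Proposition~\ref{prop:main} and integration over lines bound these functionals by
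$$\frac{C_{N,p}}{|1+\gamma|}\|\nabla u\|_{L^p}^p,\qquad\text{where}\qquad C_{N,p}:=\int_{\s^{N-1}}|\sigma_1|^p\,d\mathcal{H}^{N-1}(\sigma).$$
By the limit formula of \cite{BSVY}, the best constant is at least $C_{N,p}/|\gamma|$. We do not pursue this case further.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:1d} contains the inequality for positive measures and the proofs of the three theorems on the line. Section~\ref{sec:Nd} contains the passage to arbitrary dimension.

\section{The one-dimensional case}\label{sec:1d}

From now on $\gamma<-1$ is fixed, and we set
$$\beta:=-1-\gamma>0,\qquad q:=1+\beta=|\gamma|,\qquad\eta:=\frac\beta q\in(0,1),$$
so that $\kappa_\gamma=(2^\eta-1)/\beta$. For a finite non-negative measure $\mu$ on $\R$ we define
$$G_\lambda(\mu):=\lambda\int_0^\infty h^{-2-\beta}\,\Leb^1\left(\left\{x\in\R:\mu((x,x+h])>\lambda h^{-\beta}\right\}\right)dh.$$
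If $u\in\dot{BV}(\R)$, then $u(y)-u(x)=Du((x,y])$ for almost every pair $x<y$. Therefore
\begin{equation}\label{est:FG}
F_{\gamma,\lambda}(u)\leq2G_\lambda(|Du|),\quad\text{with equality if $u$ is monotone.}
\end{equation}

The functional $G_\lambda$ is invariant under translations. If $c>0$, and $\mu_r$ is the image of $\mu$ under the map $x\mapsto rx$ with $r>0$, then
\begin{equation}\label{eq:scaling}
G_\lambda(c\mu)=c\,G_{\lambda/c}(\mu),\qquad G_\lambda(\mu_r)=G_{\lambda r^{-\beta}}(\mu).
\end{equation}
For a Dirac mass of weight $a>0$ we find
\begin{equation}\label{eq:Dirac}
G_\lambda(a\delta_0)=\lambda\int_{(\lambda/a)^{1/\beta}}^\infty h^{-1-\beta}\,dh=\frac a\beta.
\end{equation}

We need two more elementary facts.

\begin{lemma}\label{lemma:basic}
Let $R>0$.
\begin{itemize}
\item[(i)] If non-negative measures $\mu_k$ supported in $[-R,R]$ converge weakly to $\mu$, then $G_\lambda(\mu_k)\to G_\lambda(\mu)$ for every $\lambda>0$.
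\item[(ii)] Let $Du=\mu_1+\dots+\mu_n$, where each $\mu_i$ has constant sign, and the supports lie in $[-R,R]$ at mutual distance at least $d>0$. Then
$$\Bigl|F_{\gamma,\lambda}(u)-2\sum_{i=1}^nG_\lambda(|\mu_i|)\Bigr|\leq C\lambda\qquad\forall\lambda>0,$$
where $C$ depends only on $n$, $R$, $d$ and $\gamma$.
\end{itemize}
\end{lemma}\begin{proof}
An interval $(x,x+h]$ can meet $[-R,R]$ only if $x$ lies in a set of measure $2R+h$, and $(2R+h)h^{-2-\beta}$ is integrable at infinity.

In (i) the masses are bounded by some $M$, so only lengths $h\geq(\lambda/M)^{1/\beta}$ contribute. We have $\mu_k((x,x+h])\to\mu((x,x+h])$ for almost every $(x,h)$. For each $x$, the equality $\mu((x,x+h])=\lambda h^{-\beta}$ holds for at most one $h$. The claim follows by dominated convergence.

In (ii), an interval of length $h<d$ meets at most one of the supports, so these lengths contribute equally to $F_{\gamma,\lambda}(u)$ and to the sum. The lengths $h\geq d$ contribute at most $2\lambda\int_d^\infty(2R+h)h^{-2-\beta}\,dh$ to each of the $n+1$ terms.
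\end{proof}

The core of the paper is the following inequality.

\begin{prop}\label{prop:main}
Let $\mu$ be a finite non-negative measure on $\R$, and let $\lambda>0$. Then
\begin{equation}\label{th:upper}
G_\lambda(\mu)\leq\frac1\beta\|\mu\|_\M.
\end{equation}
If $\mu$ has compact support, then also
\begin{equation}\label{th:lower}
G_\lambda(\mu)\geq\kappa_\gamma\|\mu\|_\M.
\end{equation}
\end{prop}

Both constants are optimal, by \eqref{eq:Dirac} and by \eqref{est:staircase} below. We shall apply the proposition to the functions of the following class.

\begin{defn}
Let $X(\R)$ be the set of functions $u\in\dot{BV}(\R)$ such that $Du$ is a finite sum of measures with pairwise disjoint compact supports, each of one of the following types:
\begin{itemize}
\item[(a)] a multiple of the Lebesgue measure on an interval,
\item[(j)] a multiple of a Dirac mass,
\item[(c)] a singular measure of constant sign without atoms.
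\end{itemize}
\end{defn}

\begin{lemma}\label{lemma:density}
For every $u\in\dot{BV}(\R)$ there is a sequence $\{u_k\}\subseteq X(\R)$ with $\|Du_k-Du\|_\M\to0$.
\end{lemma}

\begin{proof}
Fix $\ep>0$. The measure $D^ju$ and the positive and negative parts of $D^cu$ are concentrated on three disjoint Lebesgue-null Borel sets. By inner regularity, each of them differs by less than $\ep$ from its restriction to a compact subset of the corresponding set, and for $D^ju$ this subset can be taken finite. The union $K$ of the three compact sets is Lebesgue-null. So the density of $D^au$ can be approximated in $L^1(\R)$, within $\ep$, by a linear combination of characteristic functions of disjoint compact intervals contained in $\R\setminus K$. The sum of the four approximations is the derivative of a function in $X(\R)$.
\end{proof}

\subsection{Proof of the upper bound in Proposition~\ref{prop:main}}

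For $h\geq0$ and $s>0$ let
$$V(h,s):=\Leb^1(\{x:\mu((x,x+h])>s\}),$$
$$\Phi(h,s):=\int_0^sV(h,s')\,ds'=\int_\R\min\{\mu((x,x+h]),s\}\,dx.$$
The function $h\mapsto\Phi(h,s)$ vanishes at $0$ and is Lipschitz continuous with constant $\|\mu\|_\M$. We claim that it is concave.

Let $0\leq k\leq h$, and consider the intervals $A=(x,x+h]$ and $B=(x+k,x+k+h]$. The numbers $\mu(A)$ and $\mu(B)$ lie between $\mu(A\cap B)$ and $\mu(A\cup B)$, and the two pairs have the same sum. Since $\min\{\cdot,s\}$ is concave,
$$\min\{\mu(A\cap B),s\}+\min\{\mu(A\cup B),s\}\leq\min\{\mu(A),s\}+\min\{\mu(B),s\}.$$
Integrating in $x$ gives $\Phi(h-k,s)+\Phi(h+k,s)\leq2\Phi(h,s)$, which proves the claim. In particular, $\Phi(h,s)/h$ is non-increasing in $h$, with values in $[0,\|\mu\|_\M]$.

Now let $h_s:=(\lambda/s)^{1/\beta}$. The substitution $s=\lambda h^{-\beta}$ gives
$$G_\lambda(\mu)=\frac1\beta\int_0^\infty\frac{V(h_s,s)}{h_s}\,ds.$$
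Fix $\theta>1$ and $a>0$, and let $b:=\theta a$, so that $h_b=\theta^{-1/\beta}h_a<h_a$. As $V$ is non-decreasing in $h$,
$$\int_a^b\frac{V(h_s,s)}{h_s}\,ds\leq\theta^{1/\beta}\,\frac{\Phi(h_a,b)-\Phi(h_a,a)}{h_a}\leq\theta^{1/\beta}\left(\frac{\Phi(h_b,b)}{h_b}-\frac{\Phi(h_a,a)}{h_a}\right).$$
We sum over $a=\theta^j$ with $j\in\mathbb{Z}$. The right-hand side telescopes, and we get $G_\lambda(\mu)\leq\theta^{1/\beta}\|\mu\|_\M/\beta$. Letting $\theta\to1^+$ proves \eqref{th:upper}.
\qed

\subsection{Proof of the lower bound in Proposition~\ref{prop:main}}

By \eqref{eq:scaling} we can take $\lambda=1$, and we write $G$ for $G_1$. By Lemma~\ref{lemma:basic}(i) it suffices to consider measures with finite support. We argue by contradiction.

\paragraph{\textmd{\textit{A minimal counterexample}}}

Let $c_n$ be the infimum of $G(\mu)/\|\mu\|_\M$ over the non-zero non-negative measures supported on at most $n$ points. By \eqref{eq:Dirac} we have $c_1=1/\beta>\kappa_\gamma$. Let $n\geq2$ be the first integer such that
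$$c:=c_n<\kappa_\gamma.$$

By \eqref{eq:scaling}, the ratio $G(\mu)/\|\mu\|_\M$ does not change if $\mu$ is replaced by $r^{-\beta}\mu_r$. So there is a minimizing sequence of probability measures whose leftmost atom is at the origin.

Their supports are uniformly bounded. Otherwise, along a subsequence, they would split as $\mu'+\mu''$, where each summand has at most $n-1$ atoms and the distance $d$ between the two supports tends to infinity. Lengths $h<d$ contribute equally to $G(\mu'+\mu'')$ and to $G(\mu')+G(\mu'')$. Lengths $h\geq d$ contribute at most $n\int_d^\infty h^{-1-\beta}\,dh$ to the latter. This would give $c_n\geq c_{n-1}\geq\kappa_\gamma$.

By Lemma~\ref{lemma:basic}(i), a weak limit $\mu$ of a subsequence satisfies $G(\mu)=c$. In particular $c>0$. Since $c<c_{n-1}$, the measure $\mu$ has exactly $n$ atoms:
$$\mu=\sum_{i=1}^na_i\delta_{z_i},\qquad z_1<\dots<z_n,\qquad a_i>0,\qquad\|\mu\|_\M=1.$$
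Thus $\mu$ minimizes $G-c\|\cdot\|_\M$ with respect to all small variations of the masses and of the positions.

\paragraph{\textmd{\textit{The critical intervals}}}

Call a bounded interval $I$ \emph{heavy} if $\Leb^1(I)^\beta\mu(I)>1$. Every interval that contains a heavy one is heavy. For $m\in\R$, let $h(m)\in(0,\infty)$ be the infimum of the lengths of the heavy intervals centered at $m$, and let
$$I(m)=[x(m),y(m)]:=\left[m-h(m)/2,\ m+h(m)/2\right].$$
Equivalently, $h(m)$ is the unique number $h>0$ such that
\begin{equation}\label{eq:critical}
h^\beta\mu\bigl((m-h/2,m+h/2)\bigr)\leq1\leq h^\beta\mu\bigl([m-h/2,m+h/2]\bigr).
\end{equation}

No interval $I(m)$ lies in the interior of another interval $I(m')$, because an interval strictly between the two would be both heavy and not heavy. Hence $x$ and $y$ are non-decreasing. Since $x(m)+y(m)=2m$, they are Lipschitz continuous. By \eqref{eq:critical}, each $I(m)$ contains an atom, so $h(m)\to\infty$ as $|m|\to\infty$, and then the interior of $I(m)$ contains no atom for large $|m|$. So $y(m)=z_1$ near $-\infty$ and $x(m)=z_n$ near $+\infty$.

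It follows that the sets
$$P_i:=\{m:y(m)=z_i\},\qquad Q_i:=\{m:x(m)=z_i\}$$
are non-empty closed intervals, possibly reduced to a point, and that $P_i$ lies to the left of $Q_i$. We have $h'=-2$ inside $P_i$ and $h'=2$ inside $Q_i$, so two different intervals of this family share at most one point. The complement $Z$ of their union consists of finitely many bounded open intervals. For $m\in Z$ the endpoints of $I(m)$ are not atoms, so $\mu(I(m))=h(m)^{-\beta}$ by \eqref{eq:critical}, and $h$ is locally constant on $Z$.

Let us set
$$t(m):=h(m)^{-q},\qquad\text{so that}\qquad t(m)^\eta=h(m)^{-\beta}.$$
The function $t$ is continuous and vanishes at $\pm\infty$. It increases on the intervals $P_i$, decreases on the intervals $Q_i$, and is locally constant on $Z$. We denote by $J_i$ the amount by which $t$ increases on $P_i$, and by $J_i'$ the amount by which it decreases on $Q_i$. We denote by $S$ the total increase of $t^\eta$ on $\R$, which equals its total decrease.

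If we describe intervals by their center and length, we obtain
$$c=G(\mu)=\int_\R dm\int_{h(m)}^\infty h^{-2-\beta}\,dh=\frac1q\int_\R t(m)\,dm.$$
Outside $Z$ we have $t=|(t^\eta)'|/(2\beta)$, and therefore
\begin{equation}\label{eq:energy}
qc=\int_Zt(m)\,dm+\frac S\beta.
\end{equation}

\paragraph{\textmd{\textit{Variation of the masses}}}

For a non-empty block $B$ of consecutive indices, let $h_B:=(\sum_{i\in B}a_i)^{-1/\beta}$. Let $w_B(h)$ be the measure of the set of centers of the intervals of length $h$ that contain exactly the atoms $z_i$ with $i\in B$. The function $w_B$ is continuous and does not depend on the masses, and
$$G(\mu)=\sum_B\int_{h_B}^\infty w_B(h)\,h^{-2-\beta}\,dh.$$
Since $\partial h_B/\partial a_i=-h_B^{1+\beta}/\beta$ for $i\in B$, minimality gives
$$c=\frac{\partial G}{\partial a_i}=\frac1\beta\sum_{B\ni i}\frac{w_B(h_B)}{h_B}.$$
By \eqref{eq:critical}, $w_B(h_B)$ is the measure of the set of those $m\in Z$ for which the atoms in $I(m)$ are exactly those of $B$, and $h(m)=h_B$ on this set. Hence
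\begin{equation}\label{eq:mass}
\int_{\{m\in Z\,:\,z_i\in I(m)\}}\frac{dm}{h(m)}=L:=\beta c\qquad\forall i\in\{1,\dots,n\}.
\end{equation}

We multiply by $a_i$ and sum over $i$. Since $\mu(I(m))/h(m)=t(m)$ on $Z$, we get $\int_Zt\,dm=\beta c$. Together with \eqref{eq:energy} and $q-\beta=1$, this yields
\begin{equation}\label{eq:S}
S=\beta c.
\end{equation}

\paragraph{\textmd{\textit{Variation of the positions}}}

Let us move $z_i$ to $z_i+\ep$. Heavy intervals have length at least~$1$. So, for small $\ep$, an interval can change its status only if exactly one of its endpoints lies between $z_i$ and $z_i+\ep$. For $\ep>0$, the interval gains the mass $a_i$ if this is the left endpoint, and loses it if this is the right endpoint. For $\ep<0$ the opposite happens. By dominated convergence,
$$\frac{\partial G}{\partial z_i}=\int_{A_i^+}\ell^{-2-\beta}\,d\ell-\int_{A_i^-}\ell^{-2-\beta}\,d\ell,$$
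where
\begin{align*}
A_i^+&:=\{\ell>0:[z_i,z_i+\ell]\text{ is heavy and }(z_i,z_i+\ell]\text{ is not}\},\\
A_i^-&:=\{\ell>0:[z_i-\ell,z_i]\text{ is heavy and }[z_i-\ell,z_i)\text{ is not}\}.
\end{align*}
By \eqref{eq:critical}, up to finite sets we have $A_i^+=h(Q_i)$ and $A_i^-=h(P_i)$. So the derivative equals $(J_i'-J_i)/q$, and minimality gives $J_i'=J_i$.

For $m\in Z$, the value $t(m)$ is the total increase of $t$ on $(-\infty,m)$ minus its total decrease there. Consequently
\begin{equation}\label{eq:additive}
t(m)=\sum_{z_i<y(m)}J_i-\sum_{z_i<x(m)}J_i'=\sum_{z_i\in I(m)}J_i\qquad\forall m\in Z.
\end{equation}

\paragraph{\textmd{\textit{A partition of the atoms}}}

The function
$$T(m):=\int_{Z\cap(-\infty,m)}\frac{dm'}{h(m')}$$
is continuous and non-decreasing, and it is strictly increasing on $Z$. It takes a constant value $T_i$ on $P_i$, and by \eqref{eq:mass} it takes the constant value $T_i+L$ on $Q_i$. Therefore, for $m\in Z$,
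\begin{equation}\label{eq:clock}
z_i\in I(m)\quad\Longleftrightarrow\quad T_i<T(m)<T_i+L.
\end{equation}

Choose $\theta\in(0,L)$ that is not congruent modulo $L$ to any $T_i$. Each of the numbers $\theta,\theta+L,\theta+2L,\dots$ that belongs to the range of $T$ is attained at a single point, and this point is in $Z$. Call these points $m_1<\dots<m_K$. By \eqref{eq:clock}, every atom belongs to exactly one of the intervals $I(m_1),\dots,I(m_K)$. Setting $t_k:=t(m_k)$, we deduce that
\begin{equation}\label{eq:partition}
\sum_{k=1}^Kt_k^\eta=\sum_{k=1}^K\mu(I(m_k))=1.
\end{equation}

\paragraph{\textmd{\textit{Conclusion}}}

Set $m_0:=-\infty$, $y(m_0):=-\infty$ and $t_0:=t_{K+1}:=0$, and let $1\leq k\leq K$. Since $x$ and $y$ are non-decreasing and the intervals $I(m_k)$ partition the atoms, the atoms between $y(m_{k-1})$ and $y(m_k)$ are exactly those in $I(m_k)$. By \eqref{eq:additive}, the total increase of $t$ on $(m_{k-1},m_k)$ is thus equal to $t_k$.

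Let $\rho(m)$ be the total increase of $t$ on $(m_{k-1},m)$, so that $t(m)\leq t_{k-1}+\rho(m)$. As $\eta<1$, the total increase of $t^\eta$ on $(m_{k-1},m_k)$ is
$$\int_{m_{k-1}}^{m_k}\eta\,t(m)^{\eta-1}\rho'(m)\,dm\geq\int_0^{t_k}\eta\,(t_{k-1}+\rho)^{\eta-1}\,d\rho=(t_{k-1}+t_k)^\eta-t_{k-1}^\eta.$$
The last expression vanishes for $k=K+1$. By concavity $(a+b)^\eta\geq2^{\eta-1}(a^\eta+b^\eta)$ for all $a,b\geq0$, so \eqref{eq:partition} gives
$$S\geq\sum_{k=1}^{K+1}\left[2^{\eta-1}\left(t_{k-1}^\eta+t_k^\eta\right)-t_{k-1}^\eta\right]=2^\eta-1.$$
In view of \eqref{eq:S}, this says that $c\geq(2^\eta-1)/\beta=\kappa_\gamma$, a contradiction.
\qed

\subsection{Proof of \eqref{th:best} and of Theorem~\ref{thm:BV} when $N=1$}

Inequality \eqref{th:best} follows at once from \eqref{est:FG} and \eqref{th:upper}. We prove \eqref{th:liminf} and \eqref{th:limsup} in two steps.

\paragraph{\textmd{\textit{Step 1: functions in $X(\R)$}}}

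By Lemma~\ref{lemma:basic}(ii), it is enough to examine $G_\lambda(\mu)$ for a non-negative measure $\mu$ of each of the three types. For type (j) we have \eqref{eq:Dirac}. For type (c) we have the two bounds of Proposition~\ref{prop:main}.

For type (a), let $\mu$ have constant density $b>0$ on an interval of length $\ell$, and let $h_\lambda:=(\lambda/b)^{1/q}$. We always have $\mu((x,x+h])\leq bh$, so lengths $h\leq h_\lambda$ do not contribute. For $h>h_\lambda$, the set of points $x$ that contribute has measure between $\ell-h$ and $\ell+h$. Hence
$$\left|G_\lambda(\mu)-\frac{b\ell}q\right|\leq\lambda\int_{h_\lambda}^\infty h^{-1-\beta}\,dh=\frac{b\,h_\lambda}\beta,$$
and so $G_\lambda(\mu)\to\|\mu\|_\M/q$ as $\lambda\to0^+$. Since $C_1=2$, both estimates hold in $X(\R)$.

\paragraph{\textmd{\textit{Step 2: functions in $\dot{BV}(\R)$}}}

For $v,w\in\dot{BV}(\R)$ and $\ep\in(0,1)$ we have the inclusion $E_{\gamma,\lambda}(v)\subseteq E_{\gamma,(1-\ep)\lambda}(w)\cup E_{\gamma,\ep\lambda}(v-w)$. By \eqref{th:best} it follows that
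\begin{equation}\label{est:stability}
F_{\gamma,\lambda}(v)\leq\frac{F_{\gamma,(1-\ep)\lambda}(w)}{1-\ep}+\frac{2}{\ep\beta}\|Dv-Dw\|_\M.
\end{equation}

Let $\{u_k\}$ be given by Lemma~\ref{lemma:density}. The three parts of $Du_k-Du$ are mutually singular, so each part of $Du_k$ converges in norm to the corresponding part of $Du$. We apply \eqref{est:stability} with $(v,w)=(u_k,u)$ for the liminf, and with $(v,w)=(u,u_k)$ for the limsup. Letting $\lambda\to0^+$, then $k\to\infty$, and finally $\ep\to0^+$, we obtain \eqref{th:liminf} and \eqref{th:limsup} from Step~1.
\qed

\subsection{Proof of Theorem~\ref{thm:optimal} when $N=1$}

\paragraph{\textmd{\textit{The optimal staircases}}}

Let $\mu:=\delta_1+\dots+\delta_n$, $r:=2^{1/q}\in(1,2)$ and $\lambda_*:=r^\beta=2^\eta$. The threshold $\lambda_*h^{-\beta}$ is at least $1$ for $h\leq r$. So lengths $h\leq1$ do not contribute to $G_{\lambda_*}(\mu)$. For $1<h\leq r$, an interval $(x,x+h]$ contributes only if it contains two atoms, which happens for $x$ in a set of measure $(n-1)(h-1)$. For $h>r$ it must contain at least one atom, which happens for $x$ in a set of measure $n-1+h$. Since $r^{-q}=1/2$, we obtain
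\begin{align}
G_{\lambda_*}(\mu)&\leq\lambda_*(n-1)\left[\int_1^r(h-1)h^{-2-\beta}\,dh+\int_r^\infty h^{-2-\beta}\,dh\right]+\lambda_*\int_r^\infty h^{-1-\beta}\,dh\nonumber\\
&=(n-1)\kappa_\gamma+\frac1\beta.\label{est:staircase}
\end{align}
By \eqref{eq:scaling}, for every $\ep>0$ there is a compactly supported probability measure $\mu^\ep$ with $G_1(\mu^\ep)<\kappa_\gamma+\ep$.

\paragraph{\textmd{\textit{A Baire category argument}}}

Let $\mathcal{P}$ be the compact metrizable space of probability measures on $[0,1]$ with the weak topology. For every positive integer $k$ we consider the sets
\begin{align*}
\mathcal{A}_k&:=\{\mu\in\mathcal{P}:\mu(\{x\})<1/k\text{ for every }x\},\\
\mathcal{S}_k&:=\{\mu\in\mathcal{P}:\mu(U)>1-2^{-k}\text{ for some open set $U$ with }\Leb^1(U)<2^{-k}\},\\
\mathcal{U}_k&:=\{\mu\in\mathcal{P}:G_\lambda(\mu)>1/\beta-1/k\text{ for some }\lambda<1/k\},\\
\mathcal{V}_k&:=\{\mu\in\mathcal{P}:G_\lambda(\mu)<\kappa_\gamma+1/k\text{ for some }\lambda<1/k\}.
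\end{align*}
They are open, the first two by the portmanteau theorem and the last two by Lemma~\ref{lemma:basic}(i). The set $\mathcal{A}_k$ is clearly dense. The sets $\mathcal{S}_k$ and $\mathcal{U}_k$ are dense because they contain all finitely supported measures; for $\mathcal{U}_k$ this follows from \eqref{eq:Dirac} and Lemma~\ref{lemma:basic}(ii).

To see that $\mathcal{V}_k$ is dense, consider a finite sum $\sum a_i\delta_{z_i}\in\mathcal{P}$ with $a_i>0$ and distinct points $z_i\in(0,1)$, and let $\ep:=1/(2k)$. Let $\mu_{i,\lambda}$ be the measure obtained from $a_i\mu^\ep$ by a dilation of factor $(\lambda/a_i)^{1/\beta}$ followed by a translation by $z_i$. By \eqref{eq:scaling} we have $G_\lambda(\mu_{i,\lambda})=a_iG_1(\mu^\ep)$. As $\lambda\to0^+$, the sum $\sum_i\mu_{i,\lambda}$ converges weakly to $\sum a_i\delta_{z_i}$, and by Lemma~\ref{lemma:basic}(ii) it belongs to $\mathcal{V}_k$ when $\lambda$ is small.

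By Baire's theorem there is a measure $\mu$ that belongs to all these sets. It has no atoms and it is singular. Hence $u(x):=\mu((-\infty,x])$ satisfies $Du=D^cu=\mu$. By \eqref{est:FG} and Proposition~\ref{prop:main},
$$\liminf_{\lambda\to0^+}F_{\gamma,\lambda}(u)=2\kappa_\gamma,\qquad\limsup_{\lambda\to0^+}F_{\gamma,\lambda}(u)=\frac2\beta,$$
as required.
\qed

\section{The higher dimensional case}\label{sec:Nd}

For $\sigma\in\s^{N-1}$ and $z\in\sigma^\perp$, let $u_{\sigma,z}(t):=u(z+t\sigma)$. The next lemma collects the two facts about these sections that we need.

\begin{lemma}\label{lemma:sections}
Let $u\in\dot{BV}(\R^N)$. Then $u_{\sigma,z}\in\dot{BV}(\R)$ for every $\sigma$ and almost every $z\in\sigma^\perp$, and
\begin{gather}
F_{\gamma,\lambda}(u)=\frac12\int_{\s^{N-1}}d\sigma\int_{\sigma^\perp}F_{\gamma,\lambda}(u_{\sigma,z})\,dz,\label{eq:sections-F}\\
\int_{\s^{N-1}}d\sigma\int_{\sigma^\perp}\|D^\ast u_{\sigma,z}\|_\M\,dz=C_N\|D^\ast u\|_\M\qquad\text{for }\ast\in\{a,j,c\}.\label{eq:sections-D}
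\end{gather}
\end{lemma}

\begin{proof}
Identity \eqref{eq:sections-F} is \cite[Lemma~3.1]{Picenni}, and the sign of $\gamma$ plays no role in it. Indeed, if we write $x=z+t\sigma$ and $y=x+h\sigma$ with $h>0$, then $|y-x|^{\gamma-N}\,dx\,dy$ becomes $h^{\gamma-1}\,dh\,dt\,dz\,d\sigma$, and the integral in $(t,h)$ gives one half of the one-dimensional functional.

The remaining statements follow from \cite[Section~3.11]{AFP}, where it is shown that $\int_{\sigma^\perp}\|D^\ast u_{\sigma,z}\|_\M\,dz=\|\sigma\cdot D^\ast u\|_\M$ for every $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
By \eqref{eq:sections-F} and Fatou's lemma, the liminf of $F_{\gamma,\lambda}(u)$ is at least one half of the integral of the one-dimensional liminfs. The one-dimensional version of \eqref{th:liminf} and \eqref{eq:sections-D} then give \eqref{th:liminf}.

For every $\lambda$ we have $F_{\gamma,\lambda}(u_{\sigma,z})\leq2\|Du_{\sigma,z}\|_\M/\beta$, and the right-hand side is integrable in $(\sigma,z)$ by \eqref{eq:sections-D}. So the reverse Fatou lemma applies, and \eqref{th:limsup} follows in the same way.
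\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:best}]
Integrating the bound $F_{\gamma,\lambda}(u_{\sigma,z})\leq2\|Du_{\sigma,z}\|_\M/\beta$ and using Lemma~\ref{lemma:sections}, we obtain \eqref{th:best}. If $Du=D^ju$, then by \eqref{th:SBV} the right-hand side of \eqref{th:best} is the limit of $F_{\gamma,\lambda}(u)$ as $\lambda\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
It remains to treat the case $N\geq2$. For $\mu\in\mathcal{P}$ consider the radial function
$$u_\mu(x):=\mu(\{r\in[0,1]:|x|<1+r\}).$$
Its total variation is
$$\|Du_\mu\|_\M=\mathcal{H}^{N-1}(\s^{N-1})\int(1+r)^{N-1}\,d\mu(r),$$
which is positive and depends continuously on $\mu$. Weak convergence of the measures implies almost everywhere convergence of the corresponding functions. By Fatou's lemma, $\mu\mapsto F_{\gamma,\lambda}(u_\mu)$ is therefore lower semicontinuous. Hence the sets
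$$\mathcal{U}_k':=\left\{\mu\in\mathcal{P}:F_{\gamma,\lambda}(u_\mu)>\frac{C_N}\beta\|Du_\mu\|_\M-\frac1k\ \text{ for some }\lambda<\frac1k\right\}$$
are open. By \eqref{th:SBV} they contain all finitely supported measures, so they are dense.

By Baire's theorem, some $\mu$ belongs to $\mathcal{A}_k\cap\mathcal{S}_k\cap\mathcal{U}_k'$ for every $k$. Then $u_\mu$ is continuous and its gradient is singular, which means that $Du_\mu=D^cu_\mu$. Moreover
$$\limsup_{\lambda\to0^+}F_{\gamma,\lambda}(u_\mu)\geq\frac{C_N}{\beta}\|Du_\mu\|_\M,$$
so \eqref{th:limsup} is an equality for $u_\mu$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AFP}
\textsc{L.~Ambrosio}, \textsc{N.~Fusco}, \textsc{D.~Pallara}.
\newblock \emph{Functions of bounded variation and free discontinuity problems}.
\newblock Oxford Mathematical Monographs, 2000.

\bibitem{AGMP}
\textsc{C.~Antonucci}, \textsc{M.~Gobbino}, \textsc{M.~Migliorini}, \textsc{N.~Picenni}.
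\newblock Optimal constants for a nonlocal approximation of Sobolev norms and total variation.
\newblock \emph{Anal. PDE} \textbf{13} (2020), no.~2, 595--625.

\bibitem{BSVY}
\textsc{H.~Brezis}, \textsc{A.~Seeger}, \textsc{J.~Van~Schaftingen}, \textsc{P.-L.~Yung}.
\newblock Families of functionals representing Sobolev norms.
\newblock \emph{Anal. PDE} \textbf{17} (2024), 943--979; arXiv:2109.02930.

\bibitem{DYYZ}
\textsc{F.~Dai}, \textsc{D.~Yang}, \textsc{W.~Yuan}, \textsc{Y.~Zhao}.
\newblock Sharp truncated difference estimates for nonlocal nonconvex functionals defined by superlevel sets.
\newblock arXiv:2610.04259 (2026).

\bibitem{GP}
\textsc{M.~Gobbino}, \textsc{N.~Picenni}.
\newblock Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms.
\newblock arXiv:2311.05560 (2023).

\bibitem{Lahti}
\textsc{P.~Lahti}.
\newblock A sharp lower bound for a class of non-local approximations of the total variation.
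\newblock arXiv:2310.03550 (2023).

\bibitem{LYYYZ}
\textsc{X.~Lin}, \textsc{D.~Yang}, \textsc{S.~Yang}, \textsc{W.~Yuan}, \textsc{Y.~Zhang}.
\newblock Gamma-convergence of weak-type nonlocal functionals.
\newblock arXiv:2610.07001 (2026).

\bibitem{Picenni}
\textsc{N.~Picenni}.
\newblock New estimates for a class of non-local approximations of the total variation.
\newblock arXiv:2307.16471 (2023).

\bibitem{Picenni2}
\textsc{N.~Picenni}.
\newblock Lower bounds and Poincar\'e inequality for the Brezis--Seeger--Van Schaftingen--Yung functionals.
\newblock arXiv:2610.05929 (2026).

\end{thebibliography}

\end{document}
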